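\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{oss}{Remark}
\newtheorem{defi}{Definition}

\DeclareMathOperator{\tv}{\mathbb V}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb E}
\newcommand{\bu}{\mathbf u}
\newcommand{\bs}{\mathbf s}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bw}{\mathbf w}
\renewcommand{\IEEEQED}{\IEEEQEDopen}
\allowdisplaybreaks

\title{Strong Coordination over Noisy Channels\\ by Random Ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the inner and outer bounds of Cervia,
Luzzi, Le Treust and Bloch for the strong coordination of signals and actions
over a noisy channel. In our scheme each node forms a list of auxiliary
sequences and takes the first one in a shared order. The analysis consists of
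one symmetry argument and one variance computation. It needs no binning, no
covering or packing lemma, and no idealized system. For the outer bound, a
single entropy inequality gives the rate of common randomness.
\end{abstract}

\section{Introduction}
Autonomous devices often communicate in order to act together. Coordination
theory \cite{cuff2010} describes the desired joint behavior by a target
distribution. In \emph{empirical coordination} only the frequencies of the
actions have to match the target. In \emph{strong coordination} the whole
sequence has to be close, in total variation, to a sequence of independent
samples from it.

When the devices are linked by a noisy channel, the target may also prescribe
the input and the output of the channel. Cuff and Schieler
\cite{cuff2011hybrid} studied the empirical version of this problem. For the
strong version with limited common randomness, Cervia, Luzzi, Le Treust and
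Bloch \cite{cervia2017} proved an inner and an outer bound.

The achievability proofs in \cite{cervia2017,cervia2020,cervia2019}, like that
of the closely related result in \cite{haddadpour2017}, use the output
statistics of random binning \cite{yassaee2014}. They combine two applications
of a randomness extraction lemma with Slepian-Wolf decoding, transfer the
conclusions from an idealized system to the real one, and then eliminate a
second shared variable. A shorter route is offered by the likelihood encoder,
used for channel synthesis in \cite{cuff2013} and for hybrid coding in
\cite{song2015}. In the present problem it still needs soft covering twice
(for the source and for the full tuple), a decoding error bound, and the
transfer from an idealized system.

In this paper we prove the theorem of \cite{cervia2017} by bounding the
distribution of the real system directly from below. Each node holds a list of
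candidates for the auxiliary sequence, and picks the one that comes first in a
shared order. Two observations do the work. In a random order, every element
of the union of the lists is equally likely to be first: this gives the right
distribution on average. In a fixed order, at most one element is first: this
limits the variance, so that a small family of orders is enough.

The tools have a history. Picking first elements in a shared random order is
Broder's MinHash \cite{broder1997}; see \cite{bavarian2020} for its extension
to correlated sampling by Kleinberg and Tardos and by Holenstein. Selection
rules of this kind underlie the protocol of Braverman and Rao
\cite{braverman2011} and the Poisson matching lemma of Li and Anantharam
\cite{li2021}, which also replaces covering and packing by one estimate and is
the method closest to ours. Our use of Jensen's inequality follows
\cite{yassaee2013}. Saving shared randomness by sampling a few seeds is
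Newman's idea \cite{newman1991}, and bounding total variation by a variance is
the usual step in proofs of soft covering \cite{cuff2013}. What we add is the
use of a privately drawn list at the encoder to obtain the pointwise bound
\eqref{flat}, with which seed sampling reaches the required rate.

Section~\ref{sec:prel} fixes the notation and Section~\ref{sec:sys} states the
theorem. The inner bound is proved in Section~\ref{sec:inner} and the outer
bound in Section~\ref{sec:outer}. The Appendix proves two standard facts used
in the outer bound.

\section{Preliminaries}\label{sec:prel}
Alphabets are finite and logarithms are in base $2$. We write
$[1,k]=\{1,\dots,k\}$, $Y^n=(Y_1,\dots,Y_n)$ and $Y_{\sim t}=(Y_i)_{i\ne t}$.
Conditional distributions that are otherwise undefined are fixed arbitrarily.
With $r^+=\max\{r,0\}$, the total variation distance is
\[
\tv(P,Q)=\frac12\sum_a|P(a)-Q(a)|=\sum_a\big(P(a)-Q(a)\big)^+ .
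\]
The outer bound uses the continuity of entropy in the following familiar form.

\begin{lem}\label{lem:ent}
Distributions $P,Q$ on $\mathcal A$ satisfy
\[
|H(P)-H(Q)|\le 1+\tv(P,Q)\log|\mathcal A| .
\]
\end{lem}

\section{System model and main result}\label{sec:sys}
The source $S^n$ is i.i.d.\ with distribution $\bar P_S$. Both nodes know a
variable $C$, independent of $S^n$ and uniform on $[1,K]$, where
$K=\lfloor 2^{nR_0}\rfloor$. The encoder generates $X^n$ from $(S^n,C)$ and
sends it over the memoryless channel $\bar P_{Y|X}$. The decoder generates
$\widehat S^n$ from $(Y^n,C)$. A \emph{code} is this pair of stochastic maps.
We abbreviate
\[
W=(S,X,Y,\widehat S),\qquad
\mathcal W=\mathcal S\times\mathcal X\times\mathcal Y\times\widehat{\mathcal S}.
\]

\begin{defi}
The \emph{strong coordination region} $\mathcal R$ consists of the pairs
$(\bar P_W,R_0)$ for which some sequence of codes induces distributions
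$P_{W^n}$ with $\tv(P_{W^n},\bar P_W^{\otimes n})\to0$.
\end{defi}

Call a variable $U$ \emph{admissible} for $\bar P_W$ if
$|\mathcal U|\le|\mathcal W|+1$ and the joint distribution of $(U,W)$ has
marginal $\bar P_W$ and the form
\begin{equation}\label{fact}
\bar P_{UW}=\bar P_S\,\bar P_{U|S}\,\bar P_{X|US}\,\bar P_{Y|X}\,
\bar P_{\widehat S|UY}.
\end{equation}
Here $\bar P_S$ and $\bar P_{Y|X}$ are given and the other three factors are
free.

\begin{teo}[Cervia, Luzzi, Le Treust and Bloch \cite{cervia2017}]\label{teo}
For every source and channel,
$\mathcal R_1\subseteq\mathcal R\subseteq\mathcal R_2$, where
\begin{align*}
\mathcal R_1&=\left\{(\bar P_W,R_0):
\begin{array}{l}
\text{for some admissible }U,\\
I(U;S)<I(U;Y),\\
R_0>I(U;SX\widehat S|Y)
\end{array}\right\},\\
\mathcal R_2&=\left\{(\bar P_W,R_0):
\begin{array}{l}
\text{for some admissible }U,\\
I(U;S)\le I(X;Y),\\
R_0\ge I(U;SX\widehat S|Y)
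\end{array}\right\}.
\end{align*}
\end{teo}

\begin{oss}
The statement in \cite{cervia2017} also lists the condition
$\bar P_W=\bar P_S\bar P_{X|S}\bar P_{Y|X}\bar P_{\widehat S|SXY}$. It follows
from \eqref{fact}, so the regions are the same. Note also that
\[
I(U;SX\widehat S|Y)=I(U;W|Y)=H(U|Y)-H(U|W).
\]
\end{oss}

\begin{oss}
In \cite{cervia2017} the encoder is written as a function, but the encoder
constructed there is stochastic, as is ours. The theorem requires this reading.
If $S$ and $\widehat S$ are constant and $U=X=Y$ is a fair bit, then
$\mathcal R_1$ allows $R_0=1/2$, and a deterministic encoder could produce only
$2^{n/2}$ of the $2^n$ input sequences.
\end{oss}

\section{Proof of Theorem \ref{teo}: inner bound}\label{sec:inner}
Fix a point of $\mathcal R_1$ and a corresponding $U$. In this section $\bar P$
stands for $\bar P_{UW}^{\otimes n}$ and for its marginals and conditionals.
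Bold letters are sequences of length $n$, and
$\bw=(\bs,\bx,\by,\widehat\bs)$. The positive numbers $M$, $N$ and $L$ are
chosen in Section~\ref{sec:rates}.

\subsection{Random ordering scheme}
Each total order $\pi$ on $\mathcal U^n$ defines a code that uses no common
randomness.
\begin{itemize}
\item On seeing $\bs$, the encoder privately draws a list $A_\bs$. It tosses an
independent coin for each $\bu\in\mathcal U^n$ and includes $\bu$ with
probability $\min\{1,M\bar P(\bu|\bs)\}$. It picks the first element $\bu$ of
$A_\bs$ and sends $\bx\sim\bar P(\bx|\bu,\bs)$.
\item On seeing $\by$, the decoder forms the list
$D_\by=\{\bu:\bar P(\bu|\by)\ge1/N\}$. It picks the first element
$\widehat\bu$ of $D_\by$ and outputs
$\widehat\bs\sim\bar P(\widehat\bs|\widehat\bu,\by)$.
\end{itemize}
A node whose list is empty picks a fixed default sequence. Let $P_\pi$ be the
distribution of $W^n$ under this code. By construction,
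$\E|A_\bs|\le M$ and $|D_\by|\le N$.

\subsection{The induced distribution}
Let $\mathcal G$ be the set of pairs $(\bu,\bw)$ with $\bar P(\bu,\bw)>0$ and
\begin{equation}\label{good}
\bar P(\bu|\bs)\le\frac1M,\quad
\bar P(\bu|\by)\ge\frac1N,\quad
\bar P(\bu|\bw)\le\frac1L .
\end{equation}
Define
\[
\theta_\pi(\bu;\bs,\by)=\mathbb P\{\bu\text{ is first in }A_\bs\cup D_\by\}.
\]
Here $\pi$, $\bs$ and $\by$ are fixed parameters. The probability is over the
encoder's coins, with no conditioning on the channel output. Put
\begin{align*}
q_\pi(\bw)&=M\sum_{\bu:(\bu,\bw)\in\mathcal G}
\bar P(\bu,\bw)\,\theta_\pi(\bu;\bs,\by),\\
m(\bw)&=\frac{M}{M+N}\sum_{\bu:(\bu,\bw)\in\mathcal G}\bar P(\bu,\bw).
\end{align*}
The next lemma says that $q_\pi$ is a part of the induced distribution, that it
is never too large, and that its mean is at least the slightly reduced target
$m$.

\begin{lem}\label{lem:order}
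For every order $\pi$ and every $\bw$,
\begin{align}
q_\pi(\bw)&\le P_\pi(\bw),\label{minor}\\
q_\pi(\bw)&\le (M/L)\,\bar P(\bw).\label{flat}
\end{align}
If $\pi$ is uniformly random, then
\begin{equation}\label{mean}
\mu(\bw):=\E\,q_\pi(\bw)\ge m(\bw).
\end{equation}
\end{lem}

\begin{IEEEproof}
Let $(\bu,\bw)\in\mathcal G$. Then $\bu\in D_\by$, so the union
$A_\bs\cup D_\by$ does not depend on the coin of $\bu$. Hence the event that
$\bu$ lies in $A_\bs$ and is first in the union has probability
$M\bar P(\bu|\bs)\,\theta$, where $\theta=\theta_\pi(\bu;\bs,\by)$. On this
event $\bu$ is first in both lists. The runs in which both nodes pick $\bu$
therefore contribute to $P_\pi(\bw)$ at least
\[
\bar P(\bs)\cdot M\bar P(\bu|\bs)\,\theta\cdot
\bar P(\bx|\bu,\bs)\,\bar P(\by|\bx)\,\bar P(\widehat\bs|\bu,\by),
\]
which is $M\bar P(\bu,\bw)\,\theta$ by \eqref{fact}. Summing over $\bu$ gives
\eqref{minor}.

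At most one element is first, so $\sum_\bu\theta_\pi(\bu;\bs,\by)\le1$. As
$\bar P(\bu,\bw)\le\bar P(\bw)/L$ on $\mathcal G$, we get \eqref{flat}.

Finally, given the coins, a uniformly random order puts each element of the
union first with the same probability. For $\bu\in D_\by$, Jensen's inequality
gives
\[
\E\,\theta_\pi(\bu;\bs,\by)=\E\,\frac1{|A_\bs\cup D_\by|}\ge\frac1{M+N},
\]
and \eqref{mean} follows.
\end{IEEEproof}

\subsection{Sampling the orders}
Draw $K$ independent uniform orders $\pi_1,\dots,\pi_K$ as part of the design
of the code, and let the nodes use $\pi_C$. By \eqref{minor}, the induced
distribution satisfies
\[
P_{W^n}=\frac1K\sum_{c=1}^K P_{\pi_c}\ \ge\
\frac1K\sum_{c=1}^K q_{\pi_c}=:q .
\]
The mean of $q(\bw)$ is $\mu(\bw)$, and by \eqref{flat}
\[
\Var q(\bw)\le\frac{\E[q_\pi(\bw)^2]}{K}\le\frac{M}{KL}\,\bar P(\bw)\,\mu(\bw).
\]
Since $\sum_\bw\mu(\bw)\le1$ by \eqref{minor}, two applications of the
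Cauchy-Schwarz inequality give
\begin{align*}
\sum_\bw\E|q(\bw)-\mu(\bw)|
&\le\sqrt{\frac M{KL}}\sum_\bw\sqrt{\bar P(\bw)\mu(\bw)}\\
&\le\sqrt{\frac M{KL}} .
\end{align*}
From $P_{W^n}\ge q$ and $m\le\min\{\mu,\bar P\}$ we have
\[
\big(\bar P(\bw)-P_{W^n}(\bw)\big)^+
\le\bar P(\bw)-m(\bw)+|q(\bw)-\mu(\bw)| .
\]
Sum over $\bw$ and take expectations. It follows that for some fixed choice of
the $K$ orders,
\begin{equation}\label{bound}
\tv(P_{W^n},\bar P_W^{\otimes n})
\le1-\frac{M}{M+N}\,\bar P(\mathcal G)+\sqrt{\frac M{KL}} .
\end{equation}

\subsection{Rate constraints}\label{sec:rates}
The two inequalities that define $\mathcal R_1$ allow us to choose $\delta>0$
with
\[
H(U|Y)+2\delta<H(U|S),\qquad I(U;W|Y)+3\delta<R_0 .
\]
Set
\[
N=2^{n(H(U|Y)+\delta)},\quad M=2^{n\delta}N,\quad L=2^{n(H(U|W)-\delta)} .
\]
Under $\bar P$, the logarithms of the three conditional probabilities in
\eqref{good} are sums of $n$ i.i.d.\ terms with means $-H(U|S)$, $-H(U|Y)$ and
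$-H(U|W)$. So $\bar P(\mathcal G)\to1$ by the weak law of large numbers. Also
$M/(M+N)\to1$ and $M/L=2^{n(I(U;W|Y)+3\delta)}=o(K)$. The right-hand side of
\eqref{bound} thus tends to zero, and $\mathcal R_1\subseteq\mathcal R$.
\hfill\IEEEQED

\section{Proof of Theorem \ref{teo}: outer bound}\label{sec:outer}
Take a sequence of codes with
$\varepsilon_n=\tv(P_{W^n},\bar P_W^{\otimes n})\to0$. Let $T$ be uniform on
$[1,n]$ and independent of $(C,W^n)$. We use the auxiliary variable of
\cite{cervia2017},
\[
U=(C,Y_{\sim T},T),
\]
so that $(U,Y_T)$ is equivalent to $(C,Y^n,T)$. The distribution of $(U,W_T)$
has the form \eqref{fact}. Indeed, $S_T\sim\bar P_S$. Given $(U,S_T,X_T)$, the
output $Y_T$ has distribution $\bar P_{Y|X}(\cdot|X_T)$, because the channel is
memoryless and has no feedback. Given $(U,Y_T)$, the action $\widehat S_T$ is
independent of $(S_T,X_T)$, because the decoder sees only $(C,Y^n)$.

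For $Z=S$ and for $Z=W$, subadditivity of entropy gives
\begin{equation}\label{sub}
H(Z^n|C,Y^n)\le\sum_{t=1}^nH(Z_t|C,Y^n)=nH(Z_T|U,Y_T).
\end{equation}
Likewise $H(Y^n)\le nH(Y_T|T)\le nH(Y_T)$. The information constraint follows
as in \cite{cervia2017}:
\begin{align}
nI(U;S_T)&\le nH(S_T)-nH(S_T|U,Y_T)\notag\\
&\overset{(a)}{\le}H(S^n|C)-H(S^n|C,Y^n)\notag\\
&\overset{(b)}{\le}I(X^n;Y^n)\overset{(c)}{\le}nI(X_T;Y_T).\label{info}
\end{align}
Here $(a)$ uses \eqref{sub} and $H(S^n|C)=nH(S_T)$, $(b)$ is data processing
along $(C,S^n)-X^n-Y^n$, and $(c)$ uses $H(Y^n)\le nH(Y_T)$ and
$H(Y^n|X^n)=nH(Y_T|X_T)$.

For the rate, we bound the entropy of the whole block. By \eqref{sub},
\begin{align*}
H(W^n)&\le H(C)+H(Y^n)+H(W^n|C,Y^n)\\
&\le nR_0+nH(Y_T)+nH(W_T|U,Y_T)\\
&=nR_0+nH(W_T)-nI(U;W_T|Y_T),
\end{align*}
where the equality holds because $Y_T$ is a component of $W_T$. That is,
\begin{equation}\label{rate}
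I(U;W_T|Y_T)\le R_0+H(W_T)-\tfrac1nH(W^n).
\end{equation}
Each $P_{W_t}$ is within $\varepsilon_n$ of $\bar P_W$, hence so is their
average $P_{W_T}$, and $H(W_T)\to H(\bar P_W)$. By Lemma~\ref{lem:ent},
\[
\big|\tfrac1nH(W^n)-H(\bar P_W)\big|
\le\tfrac1n+\varepsilon_n\log|\mathcal W|\to0 .
\]
The right-hand side of \eqref{rate} therefore tends to $R_0$.

It remains to bound the alphabet of $U$ and pass to the limit. We use a
standard support reduction (compare \cite[App.~C]{elgamal2011} and
\cite[Sec.~VI]{cuff2013}).

\begin{lem}\label{lem:card}
Let $(U,W)$ have a distribution of the form \eqref{fact}, with $\mathcal U$ of
any finite size. Then some $U'$ is admissible for the distribution of $W$ and
satisfies
\[
I(U';S)=I(U;S),\qquad I(U';W|Y)\le I(U;W|Y).
\]
\end{lem}

Apply the lemma to $(U,W_T)$ for each $n$. This preserves \eqref{info} and
\eqref{rate} and puts all the auxiliary variables on the alphabet
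$[1,|\mathcal W|+1]$. The three free factors in \eqref{fact} now range over a
fixed compact set, so they converge along a subsequence. The limiting
distribution has the form \eqref{fact} and marginal $\bar P_W$. By continuity
of mutual information it satisfies $I(U;S)\le I(X;Y)$ and $I(U;W|Y)\le R_0$.
Hence $\mathcal R\subseteq\mathcal R_2$. \hfill\IEEEQED

\appendix
\subsection{Proof of Lemma \ref{lem:ent}}
Couple $A\sim P$ and $B\sim Q$ so that $\mathbb P\{A\ne B\}=\tv(P,Q)$. Fano's
inequality gives
\[
H(A)-H(B)\le H(A|B)\le1+\tv(P,Q)\log|\mathcal A| ,
\]
and the same holds with $A$ and $B$ exchanged. \hfill\IEEEQED

\subsection{Proof of Lemma \ref{lem:card}}
Discard the values of $U$ of probability zero and write $p_u=P_{W|U=u}$.
Consider the weights $\lambda_u\ge0$ that satisfy the $|\mathcal W|+1$ linear
equations
\[
\sum_u\lambda_up_u=P_W,\qquad \sum_u\lambda_uH(S|U=u)=H(S|U).
\]
The first group of equations forces $\sum_u\lambda_u=1$, so these weights form
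a bounded polytope, which contains $P_U$. Choose a vertex $\lambda$ that
maximizes the linear function $\sum_u\lambda_uH(W|Y,U=u)$. It has at most
$|\mathcal W|+1$ nonzero coordinates. Otherwise the homogeneous equations would
have a solution $v\ne0$ supported on those coordinates, and $\lambda\pm tv$
would both be feasible for small $t>0$.

Give $(U',W)$ the distribution $\lambda_up_u(w)$. Then $P_W$ is unchanged,
$H(S|U')=H(S|U)$ and $H(W|Y,U')\ge H(W|Y,U)$, which yields the two relations in
the lemma. Finally, \eqref{fact} says exactly that $S\sim\bar P_S$ and that each
$p_u$ factors as $p_u(s,x)\bar P_{Y|X}(y|x)p_u(\widehat s|y)$. Both properties
are preserved. \hfill\IEEEQED

\end{document}
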